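\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcounter{parage}[section]
\renewcommand{\theparage}{{\bf\thesection.\arabic{parage}}}
\newcommand{\parage}{\medskip\addtocounter{parage}{1}\noindent{\theparage\ }}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cont}{\operatorname{cont}}

\title{On the Failure of Resurgence\\ for the Kontsevich Star Product}
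\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kontsevich star product in the Borel plane. We exhibit a quadratic Poisson structure on $\C^5$ for which no natural homogeneous star product is resurgent, even in the weak sense of the Iversen property. This covers Kontsevich's formula with any choice of weights. We also show that every solution $U$ of a polynomial differential system occurs, in the form $\xi U(\xi^2)$, as the Borel transform of a Kontsevich product, and that the Borel transform of a product of two rational functions can have a circle as natural boundary.
\end{abstract}

\section{Introduction}

\parage
Let $\pi$ be a polynomial Poisson structure on $\C^d$. Kontsevich's star product \cite{K03} has the form
\begin{equation}\label{eqK}
f\star g=fg+\sum_{N\ge1}t^N\sum_{\Gamma\in G_N}c_\Gamma\,B_{\Gamma,\pi}(f,g),
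\qquad f\star g-g\star f=t\{f,g\}+O(t^2),
\end{equation}
where the $B_{\Gamma,\pi}$ are bidifferential operators indexed by graphs. We call \emph{graph star product} any star product for $\pi$ of this form, whatever the complex numbers $c_\Gamma$. The formal Borel transform is
\[
\beta\colon \sum_{N\ge0} a_Nt^N\mapsto\sum_{N\ge0} a_N\frac{\xi^N}{N!}.
\]

We say that a star product is \emph{resurgent} if, whenever $F_1,\dots,F_j$ have rational Borel transforms, $\beta(F_1\star\dots\star F_j)$ converges and can be continued analytically along a dense set of paths (see Definition~\ref{defRes}). This asks very little. The Moyal product, which is Kontsevich's product for constant $\pi$, is resurgent by a much stronger theorem of Li, Sauzin and Sun \cite{LSS}. Our main result is

\begin{theorem}\label{thmMain}
Let $\pi$ be the Poisson structure on $\C^5$ for which the coordinates $z,w_1,w_2,w_3$ pairwise commute and the fifth coordinate $y$ satisfies
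\begin{equation}\label{eqPi}
\{y,z\}=z^2,\qquad \{y,w_i\}=w_iw_j+w_iw_k-w_jw_k\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
No natural homogeneous star product for $\pi$ is resurgent. In particular, Kontsevich's star product is not resurgent, and neither is any other graph star product.
\end{theorem}

Here ``natural'' means that the coefficient of $t^N$ has order at most $N$ in each argument \cite{GR}. ``Homogeneous'' means invariant under the simultaneous rescaling of $y$ and $t$; this is the usual requirement for a Poisson structure that is linear along the fibres of a vector bundle \cite{NW,DES}. Neither condition refers to the choice of coordinates on the $(z,w)$-space.

For graph star products, the failure can be seen on two factors that do not depend on $t$, and on the principal sheet.

\begin{theorem}\label{thmCircle}
There exist a homogeneous quadratic Poisson structure on $\C^{36}$, two linear coordinates $\ell,y$ and a point $m$ such that, for every graph star product,
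\[
\xi\mapsto\beta\Big(\ell\star\frac1{1-y}\Big)(\xi,m)
\]
is holomorphic in the unit disc and has the unit circle as natural boundary. This series is thus Borel summable in no direction.
\end{theorem}

The construction behind Theorem~\ref{thmCircle} applies to an arbitrary polynomial differential system.

\begin{theorem}\label{thmUniv}
Let $U_1\in\C\{\sigma\}$ be a component of a solution of a system $\dd U/\dd\sigma=R(U)$ with $R$ polynomial. There exist a homogeneous quadratic Poisson structure on some $\C^d$, two linear coordinates $\ell,y$ and a point $m$ such that, for every graph star product,
\[
\beta\Big(\ell\star\frac{y}{(1-y^2)^{3/2}}\Big)(\xi,m)=\xi\,U_1(\xi^2).
\]
\end{theorem}

\parage
Let us recall where the question comes from.

In deformation quantization \cite{BFFLS}, the product of observables is a formal series in $t=\I\hbar$, and this series usually diverges; see \cite{Wal} for a survey of the convergence problem. \'Ecalle's resurgence theory \cite{Eca} extracts the exponentially small effects attached to a divergent series from the singularities of its Borel transform. For this, the Borel transform must have no cuts. Several precise forms of this requirement are in use, such as $\Omega$-continuability and endless continuability \cite{Eca,CNP}.

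Garay, de Goursac and van Straten \cite{GGS} proposed to build deformation quantization on such series. They introduced \emph{algebro-resurgent} series, whose Borel transforms continue along all paths that avoid a proper algebraic subvariety, and stated that these form an algebra for the standard-ordered product. Li, Sauzin and Sun \cite{LSS} corrected the key integral formula and proved the statement for the standard and Moyal products. They explain that their motivation was to understand the general formula \eqref{eqK} in the same terms.

One could expect that a non-constant $\pi$ merely calls for a larger class of singular sets. Theorem~\ref{thmMain} shows that this is not so. The continuation property that fails is the Iversen property, which is implied by the notions just mentioned, and by the weakest of the conditions discussed in \cite[\S4]{GGS}.

\parage
All our Poisson structures have the form $\pi=\pa_y\wedge X$, where $X$ is a vector field in the remaining variables. The brackets \eqref{eqPi} correspond to the Darboux--Halphen system \cite{Hal,HM}, whose general solution has a natural boundary, with $-1/z$ as time.

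For the ordered product $\sum t^N(\pa_y^Nf)(X^Ng)/N!$, the flow of $X$ appears directly as a Borel transform. For another star product it appears only after composition with a map that depends on the star product, and this could destroy the natural boundary. The point of the proof of Theorem~\ref{thmMain} is to eliminate that map. We construct a product of four factors whose Borel transform has two logarithmic singularities, placed so close to the origin that all computations are local. The double variation around them is an orbit of $X$, parametrized by $z$, up to a factor that cancels in a quotient.

We use the source and target maps of a natural star product, which are due in general to Karabegov \cite{Kb}; in our setting they can be constructed in a few lines. For Kontsevich's weights, the source map is known to be Karasev's realization \cite{Ks}, that is, the inverse of a time average of a flow \cite{CDF,CD}. We give a direct proof for $\pi=\pa_y\wedge X$, valid for arbitrary weights. Theorems~\ref{thmCircle} and~\ref{thmUniv} then come from a vector field for which this time average can be inverted exactly.

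Our results do not decide whether \eqref{eqPi} has a resurgent star product that is not natural or not homogeneous.

\parage
The plan is the following.
\begin{enumerate}[--]
\item Section~\ref{secBorel} describes natural homogeneous star products and gives an integral representation in the Borel plane.
\item Section~\ref{secRes} contains the definition of resurgence and reduces Theorem~\ref{thmMain} to two lemmas.
\item Section~\ref{secVar} proves the lemma on the double variation.
\item Section~\ref{secHal} proves the lemma on the Darboux--Halphen system.
\item Section~\ref{secGraph} computes the source map of a graph star product.
\item Section~\ref{secConcl} proves Theorems~\ref{thmCircle} and~\ref{thmUniv}.
\end{enumerate}

\section{Borel counterpart of a natural homogeneous star product}\label{secBorel}

\parage
Let $X$ be a polynomial vector field on $\C^n$. On $\C^n\times\C$, with coordinates $(x,y)$, we consider the Poisson bracket
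\[
\{f,g\}=(\pa_yf)(Xg)-(Xf)(\pa_yg).
\]
A \emph{star product} is an associative $\C[[t]]$-bilinear product $f\star g=fg+\sum_{N\ge1}t^NC_N(f,g)$ with unit $1$, where the $C_N$ are bidifferential operators with holomorphic coefficients and $C_1(f,g)-C_1(g,f)=\{f,g\}$. It is \emph{natural and homogeneous} if each $C_N$ is a finite sum of terms
\begin{equation}\label{eqTerms}
c(x)\,y^j\,(\pa_x^{\alpha}\pa_y^{a}f)(\pa_x^{\alpha'}\pa_y^{b}g),
\qquad |\alpha|+a\le N,\quad|\alpha'|+b\le N,\quad a+b-j=N,\quad j\ge0 .
\end{equation}

In this section $\star$ is natural and homogeneous. We fix a point $x_0$ and a polynomial $z(x)$ with $Xz(x_0)\neq0$. We denote by $\cO$ the ring of holomorphic functions of $x$ on a small polydisc centred at $x_0$, on which $Xz$ does not vanish. We put $e_u=\ee^{uy/t}$, viewed as a formal series in $u$. Its coefficients are polynomials in $y$, so their star products are finite sums.

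\begin{lemma}\label{lemST}
There are formal maps $s(x,u)=x+O(u)$ and $r(x,u)=x+O(u)$ in $\cO[[u]]^n$ such that, for all $h\in\cO$ and all $F$,
\begin{equation}\label{eqST}
h\star F=h\big(s(x,t\pa_y)\big)F,\qquad F\star h=h\big(r(x,t\pa_y)\big)F .
\end{equation}
The formal map $\psi_u=r(\cdot,u)\circ s(\cdot,u)^{-1}$ satisfies $\psi_u(x)=x+uX(x)+O(u^2)$ and
\begin{equation}\label{eqComm}
e_u\star h=(h\circ\psi_u)\star e_u .
\end{equation}
Moreover $I\circ\psi_u=I$ for every $I\in\cO$ with $XI=0$.
\end{lemma}

\begin{proof}
If the first argument is $h\in\cO$, only terms \eqref{eqTerms} with $a=0$ contribute. For them $b=N+j\le N$, so $j=0$, $b=N$ and $\alpha'=0$. Hence $h\star F=\sum t^NS_N(h)\pa_y^NF$ with differential operators $S_N$ in $x$. In particular $h\star h'=hh'$ for $h'\in\cO$. By associativity, $S=\sum u^NS_N$ is a ring homomorphism $\cO\to\cO[[u]]$. Put $s_i=S(x_i)$. The coefficients of $S(h)$ and $h\circ s$ are differential operators in $h$ that agree on polynomials, so they are equal. The same argument gives $r$.

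By \eqref{eqST}, $y\star h-h\star y$ is exactly linear in $t$, so
\begin{equation}\label{eqYH}
y\star h-h\star y=t\,Xh
\end{equation}
and $r-s=uX+O(u^2)$. Formula \eqref{eqComm} follows from \eqref{eqST} with $F=e_u$.

By induction on the degree in $y$, the algebra $(\cO[y,t],\star)$ is generated over $\C[t]$ by $\cO$ and $y$. If $XI=0$, then $I$ is central by \eqref{eqYH}. Thus $I\star e_u=e_u\star I$, that is, $I\circ s=I\circ r$.
\end{proof}

\begin{lemma}\label{lemEE}
There are $A,V\in\cO[[u,v]]$, with $A(x,0,0)=1$, $V(x,u,0)=u$ and $V(x,0,v)=v$, such that for all $h,k\in\cO$
\begin{equation}\label{eqEE}
h\star e_u\star k\star e_v=A\;h\big(s(x,V)\big)\;k\big(\psi_u(s(x,V))\big)\;\ee^{Vy/t}.
\end{equation}
The series $\zeta=V$ is the unique solution without constant term of
\begin{equation}\label{eqV}
z\big(r(x,\zeta)\big)-z\big(\psi_v\circ\psi_u(s(x,\zeta))\big)=0 .
\end{equation}
\end{lemma}

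\begin{proof}
Let $K=e_u\star e_v$. Applying \eqref{eqComm} twice gives $K\star z=(z\circ\psi_v\circ\psi_u)\star K$. By \eqref{eqST}, this says that the left-hand side of \eqref{eqV}, with $\zeta$ replaced by $t\pa_y$, annihilates $K$.

That left-hand side equals $(\zeta-u-v)Xz$ plus terms of degree at least $2$ in $(\zeta,u,v)$. It is therefore the product of $\zeta-V(x,u,v)$ by a unit of $\cO[[\zeta,u,v]]$. Since $\pa_y$ is nilpotent on each coefficient of $K$, the unit acts invertibly. Hence $t\pa_yK=VK$ and $K=A\,\ee^{Vy/t}$ with $A=K|_{y=0}$. The series $A$ does not depend on $t$, because $y^a\star y^b$ is homogeneous of degree $a+b$ in $(y,t)$. The initial values follow from $e_0=1$.

Finally $h\star e_u\star k\star e_v=\big(h\cdot(k\circ\psi_u)\big)\star K$, and \eqref{eqST} gives \eqref{eqEE}.
\end{proof}

\parage
A series is called \emph{$1$-Gevrey at $m$} if its Borel transform is a holomorphic germ at $(0,m)$.

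\begin{lemma}\label{lemConv}
Suppose that $f\star g$ is $1$-Gevrey at $(x_0,0)$ for all rational functions $f,g$ regular at that point. Then $s$, $r$, $\psi$, $V$ and $A$ converge near $x=x_0$, $u=v=0$.
\end{lemma}

\begin{proof}
By \eqref{eqST}, the restriction to $y=0$ of $\beta\big(x_i\star(1-y)^{-1}\big)$ is $s_i(x,\xi)$. So $s$ converges, and likewise $r$. The implicit function theorem gives the convergence of $\psi$ and $V$.

Write $A=\sum A_{ab}(x)u^av^b$, so that $(y^a\star y^b)|_{y=0}=a!\,b!\,t^{a+b}A_{ab}$. For $\alpha\in\C^2$,
\[
\beta\Big(\frac1{1-\alpha_1y}\star\frac1{1-\alpha_2y}\Big)\Big|_{y=0}=\sum_N\xi^NP_N(x,\alpha),
\qquad P_N=\sum_{a+b=N}\frac{a!\,b!}{N!}A_{ab}(x)\,\alpha_1^a\alpha_2^b .
\]
For each large integer $C$, consider the closed set of those $\alpha$ for which $|P_N(x,\alpha)|\le C^{N+1}$ for all $N$ and all $|x-x_0|\le1/C$. These sets cover $\C^2$. By Baire's theorem, one of them contains a bidisc, say of radius $\delta$. The derivatives of order $N$ of $P_N$ in $\alpha$ do not depend on $\alpha$, so the Cauchy inequalities give $|A_{ab}(x)|\le C(2C/\delta)^{a+b}$ for $|x-x_0|\le1/C$.
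\end{proof}

\parage
Let $v=v(x,u,\zeta)$ be the solution of $V(x,u,v)=\zeta$; it vanishes for $\zeta=u$. Put
\[
\rho(x,u,\zeta)=\frac{A}{\pa_vV}\big(x,u,v(x,u,\zeta)\big),\qquad\text{so that }\rho(x,0,0)=1 .
\]

\begin{lemma}\label{lemInt}
Let $f=-t/y$, $h\in\cO$, $k\in\cO[[t]]$ and $\hat k=\beta k$. For $\lambda=-y\ne0$ we have, as formal series in $\xi$,
\begin{equation}\label{eqInt}
\beta(h\star f\star k\star f)=\int_0^{\xi/\lambda}\dd\zeta\;h\big(s(x,\zeta)\big)\int_0^\zeta\dd u\;\rho(x,u,\zeta)\;\hat k\big(\xi-\lambda\zeta,\psi_u(s(x,\zeta))\big).
\end{equation}
\end{lemma}

\begin{proof}
Integrals over $[0,\infty)$ are taken termwise, by the rule $\int_0^\infty u^a\ee^{-\lambda u/t}\dd u=a!\,(t/\lambda)^{a+1}$. For $\Phi\in\C[[u,v]]$ and fixed $x$, set
\begin{align*}
\cI[\Phi]&=\int_0^\infty\!\!\int_0^\infty\Big(\Phi\,\ee^{-\lambda(V-u-v)/t}\Big)\ee^{-\lambda(u+v)/t}\,\dd u\,\dd v,\\
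\cJ[\Phi]&=\int_0^\infty\ee^{-\lambda\zeta/t}\int_0^\zeta\frac{\Phi}{\pa_vV}\big(u,v(x,u,\zeta)\big)\,\dd u\,\dd\zeta .
\end{align*}
Both belong to $\C[[t]]$; for $\cI$ this is because $uv$ divides $V-u-v$. Integrating by parts, in $v$ for $\cI$ and in $\zeta$ for $\cJ$, we see that both functionals satisfy
\[
\cI[\Psi\,\pa_vV]=\frac t\lambda\Big(\cI[\pa_v\Psi]+\int_0^\infty\Psi(u,0)\,\ee^{-\lambda u/t}\dd u\Big).
\]
Since $\pa_vV$ is a unit, all values of $\cI-\cJ$ are divisible by every power of $t$. Thus $\cI=\cJ$.

Suppose first that $k\in\cO$. We have $\pa_y^af=\int_0^\infty\pa_y^ae_u\,\dd u$ termwise, for every $a$. So $h\star f\star k\star f$ is obtained by integrating \eqref{eqEE} in $u$ and $v$: it equals $\cI[\Phi]=\cJ[\Phi]$, where $\Phi$ is the coefficient of $\ee^{Vy/t}$ in \eqref{eqEE}. The general case follows by $\C[[t]]$-linearity and the identity
\[
\beta\Big(t^N\int_0^\infty\zeta^a\ee^{-\lambda\zeta/t}\dd\zeta\Big)=\int_0^{\xi/\lambda}\zeta^a\,\frac{(\xi-\lambda\zeta)^N}{N!}\,\dd\zeta .\qedhere
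\]
\end{proof}

\section{Weakly resurgent germs}\label{secRes}

\parage
A holomorphic germ at a point of $\C^\nu$ has the \emph{Iversen property} if the paths along which it can be continued analytically are dense, for the uniform topology, among all paths issuing from that point. If a germ $\varphi$ can be continued along a loop $\Lambda$, its \emph{variation} is $\Var_\Lambda\varphi=\cont_\Lambda\varphi-\varphi$.

\begin{lemma}\label{lemIv}
Two germs with the Iversen property at the same point can be continued simultaneously along a dense set of paths. Such germs form a vector space, and any variation of one of them has the Iversen property.
\end{lemma}

\begin{proof}
Along a path of continuation, the radii of convergence are bounded below. Hence the set of paths of continuation is open, and nearby paths yield germs that are direct continuations of one another. The first two assertions follow, since two dense open sets have dense intersection.

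Let $\gamma$ be any path from the base point. Approximate $\Lambda$ followed by $\gamma$ by a path $\Lambda'$ followed by $\gamma'$ along which $\varphi$ continues. Then $\cont_\Lambda\varphi$ continues along the short segment from the base point to $\gamma'(0)$, followed by $\gamma'$. Suitably parametrized, this path is close to $\gamma$.
\end{proof}

In the presence of parameters one may continue in all the variables, as in \cite{GGS,LSS}, or in $\xi$ alone. We accept either.

\begin{definition}\label{defRes}
A holomorphic germ $\Theta(\xi,m)$ at $(0,m_0)\in\C\times\C^d$ is \emph{weakly resurgent} if it satisfies at least one of the following conditions:
\begin{enumerate}
\item[(J)] $\Theta$ has the Iversen property in $\C\times\C^d$;
\item[(P)] for all $m$ near $m_0$ outside a meagre set, $\xi\mapsto\Theta(\xi,m)$ has the Iversen property.
\end{enumerate}
A star product on $\C^d$ is \emph{resurgent} if the following holds for every $m_0\in\C^d$. Whenever $\beta F_1,\dots,\beta F_j$ are rational functions of $(\xi,m)$ regular at $(0,m_0)$, the product $F_1\star\dots\star F_j$ is $1$-Gevrey at $m_0$ and its Borel transform is weakly resurgent.
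\end{definition}

An algebro-resurgent germ satisfies both (J) and (P). Each of the two conditions defines a vector space.

\parage
We shall use the series
\begin{equation}\label{eqInputs}
h=\frac1{z-a},\qquad f=-\frac ty,\qquad k=\sum_{N\ge0}\frac{N!\,t^N}{(z-c)^{N+1}},
\end{equation}
where $a,c\in\C$. Their Borel transforms are rational; in particular $\hat k=1/(z-c-\xi)$. For a polynomial $g(x)$ we set
\[
\Theta_g=\beta\big(h\star f\star(gk)\star f\big).
\]
Here is the precise form of Theorem~\ref{thmMain}.

\begin{theorem}\label{thmPrecise}
Let $\star$ be a natural homogeneous star product for \eqref{eqPi}. Suppose that every product of two rational functions is $1$-Gevrey wherever both are regular. After replacing $\star$ by the opposite product if necessary, there are $a,c\in\C$ and a point $m_0$, at which the series \eqref{eqInputs} are defined, with the following property. For all $\kappa\in\C$ with at most two exceptions, $\Theta_{w_2+\kappa}$ is a holomorphic germ at $(0,m_0)$ that is not weakly resurgent.
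\end{theorem}

A star product that violates the hypothesis is not resurgent either. So Theorem~\ref{thmPrecise} implies the first assertion of Theorem~\ref{thmMain}. The second follows because graph star products are natural and homogeneous (Lemma~\ref{lemMean}).

Since $Xz(x_0)\ne0$, the function $z$ and $n-1$ local first integrals of $X$ form coordinates near $x_0$. For $p$ near $x_0$ and $\sigma$ near $z_0=z(x_0)$, let $\gamma_p(\sigma)$ be the point where $z=\sigma$ and where these first integrals take the same values as at $p$. Thus $\gamma_p$ is the orbit of $p$, parametrized by $z$. The proof of Theorem~\ref{thmPrecise} rests on two lemmas.

\begin{lemma}\label{lemVar}
In the setting of Section~\ref{secBorel}, suppose that $s,r,A$ converge and that $u\mapsto z(s(x_0,u))$ has non-zero derivative at $0$. There exist $a,c\neq z_0$, a neighbourhood $\cU$ of $m_0=(x_0,-1)$, two loops $\Lambda_1,\Lambda_2$ based at $\xi=0$, holomorphic maps $p(m)$, $b(m)$ on $\cU$ and a nowhere vanishing holomorphic function $E$ near $\{0\}\times\cU$, such that for every polynomial $g$ the series $\Theta_g$ is holomorphic near $\{0\}\times\cU$ and
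\begin{equation}\label{eqVar}
\Var_{\Lambda_2}\Var_{\Lambda_1}\Theta_g(\xi,m)=E(\xi,m)\;g\big(\gamma_{p(m)}(\xi+b(m))\big).
\end{equation}
One can take $p(m)$ and $b(m)$ arbitrarily close to $x_0$ and $z_0$.
\end{lemma}

\begin{lemma}\label{lemHal}
Let $X$ be the vector field on $\C^4$ defined by \eqref{eqPi}, and let $\HH$ be the upper half-plane. There are a point $x_0$ with $z_0=1$ and M\"obius transformations $\mu_p$, depending holomorphically on $p$ near $x_0$, with $\mu_{x_0}(z_0)\in\HH$ and the following property. The germ $w_2(\gamma_p(\sigma))$ extends meromorphically in $(\sigma,p)$ to the set $\{\mu_p(\sigma)\in\HH\}$, and for each fixed $p$ it does not extend meromorphically across any boundary point of $\Omega_p=\C\cap\mu_p^{-1}(\HH)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmPrecise}]
Take $x_0$ from Lemma~\ref{lemHal}. By Lemma~\ref{lemConv}, $s,r,A$ converge. Since $r-s=uX+O(u^2)$, at least one of $z(s(x_0,u))$ and $z(r(x_0,u))$ has non-zero derivative at $u=0$. Passing to the opposite product exchanges $s$ and $r$ and changes $X$ into $-X$, which has the same orbits. So we may apply Lemma~\ref{lemVar}.

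Suppose that $\Theta_{w_2+\kappa}$ is weakly resurgent for three values of $\kappa$. Two of these germs satisfy the same condition, (J) or (P). By linearity, $\Theta_1$ and $\Theta_{w_2}$ both satisfy it. By \eqref{eqVar} and Lemma~\ref{lemIv}, so do $E$ and $EG$, where
\[
G(\xi,m)=w_2\big(\gamma_{p(m)}(\xi+b(m))\big).
\]
The function $G$ is meromorphic on $\mathcal D=\{(\xi,m)\in\C\times\cU\mid\xi+b(m)\in\Omega_{p(m)}\}$.

In case (P), fix $m$ such that $E(\cdot,m)$ and $(EG)(\cdot,m)$ have the Iversen property. Take a path from $0$ to a point $\xi$ with $\xi+b(m)$ outside the closure of $\Omega_{p(m)}$. Both germs continue along some nearby path, which also leaves $\mathcal D$. At its first exit point, their quotient is a meromorphic extension of $G(\cdot,m)$. This contradicts Lemma~\ref{lemHal}.

In case (J), take such a path with $m=m_0$ constant. Both germs continue along a nearby path, which stays in $\C\times\cU$ and leaves $\mathcal D$. On a polydisc centred at its first exit point we obtain holomorphic continuations of $E$ and $EG$. Their quotient agrees with $G$ near the points of the path just before the exit. Choose a slice $m=\text{const}$ passing very close to one of these points, on which the continuation of $E$ is not identically zero. The boundary circle of $\Omega_{p(m)}$ moves continuously with $m$, so this slice of the polydisc still meets the boundary of $\mathcal D$. We reach the same contradiction.
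\end{proof}

\section{Variations in the Borel plane}\label{secVar}

This section proves Lemma~\ref{lemVar}. By Lemma~\ref{lemST}, the point $\psi_u(s(x,\zeta))$ in \eqref{eqInt} equals $\gamma_{s(x,\zeta)}(\sigma)$, where $\sigma=z(\psi_u(s(x,\zeta)))$. At $(x,u,\zeta)=(x_0,0,0)$ we have $\pa_u\sigma=Xz(x_0)\ne0$, so $\sigma$ can replace $u$ as integration variable. The end-points $u=0$ and $u=\zeta$ become
\[
\sigma_0(x,\zeta)=z(s(x,\zeta)),\qquad\sigma_1(x,\zeta)=z(r(x,\zeta)).
\]
Write $\rho\,\dd u=\varrho(x,\zeta,\sigma)\,\dd\sigma$. Fix $\delta>0$, as small as we wish, such that $\varrho$ and $\gamma_{s(x,\zeta)}(\sigma)$ are holomorphic and $\varrho\ne0$ for $|\sigma-z_0|<\delta$ and $(x,\zeta)$ near $(x_0,0)$. Restrict $(x,\zeta)$ further so that $\sigma_0$ and $\sigma_1$ lie within $\delta/8$ of $z_0$. Put $c=z_0+\delta/2$. Formula \eqref{eqInt} becomes
\begin{equation}\label{eqTheta}
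\Theta_g(\xi,m)=\int_0^{\xi/\lambda}\frac{J(\xi-\lambda\zeta,x,\zeta)}{\sigma_0(x,\zeta)-a}\,\dd\zeta,
\qquad
J(\eta,x,\zeta)=\int_{\sigma_0}^{\sigma_1}\frac{D(x,\zeta,\sigma)}{\sigma-c-\eta}\,\dd\sigma,
\end{equation}
where $m=(x,-\lambda)$ and $D=\varrho\cdot g(\gamma_{s(x,\zeta)}(\sigma))$. The function $J$ is holomorphic for $|\eta|<\delta/4$.

\parage
By hypothesis $\pa_\zeta\sigma_0(x_0,0)\ne0$. Also $(\sigma_1-\sigma_0)(x_0,\zeta)=\zeta Xz(x_0)+O(\zeta^2)$. So for small $\varepsilon\in(0,\delta/32)$, the map $\sigma_0(x_0,\cdot)$ is injective on $|\zeta|<4\varepsilon$ and $\sigma_1(x_0,\varepsilon)\ne\sigma_0(x_0,\varepsilon)$. Put $a=\sigma_0(x_0,\varepsilon)$; then $a\ne z_0$.

For $m$ in a small neighbourhood $\cU$ of $m_0$, the denominator $\sigma_0(x,\zeta)-a$ has exactly one zero $\zeta_*=\zeta_*(x)$ in $|\zeta|<3\varepsilon$. This zero is simple and close to $\varepsilon$, and $\sigma_1(x,\zeta_*)\ne\sigma_0(x,\zeta_*)$. For $|\xi|<2\varepsilon$ and $|\zeta|<3\varepsilon$ we have $|\xi-\lambda\zeta|<\delta/4$. Separating the polar part of the integrand in \eqref{eqTheta} gives
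\[
\Theta_g=\frac{J(\xi-\lambda\zeta_*,x,\zeta_*)}{\pa_\zeta\sigma_0(x,\zeta_*)}\log\Big(1-\frac{\xi}{\lambda\zeta_*}\Big)+\text{a function holomorphic for }|\xi|<2\varepsilon .
\]
Let $\Lambda_1$ be a loop in this disc that winds once around $\varepsilon$. After shrinking $\cU$, it winds once around $\lambda\zeta_*$, and
\begin{equation}\label{eqVar1}
\Var_{\Lambda_1}\Theta_g=\frac{2\pi\I}{\pa_\zeta\sigma_0(x,\zeta_*)}\,J(\xi-\lambda\zeta_*,x,\zeta_*).
\end{equation}

\parage
The right-hand side of \eqref{eqVar1} involves only the orbit of the point $p(m)=s(x,\zeta_*)$, which does not depend on $\xi$. Put $b(m)=c-\lambda\zeta_*$, so that $\delta/8<|b-z_0|<\delta$. Separating the polar part in the integral $J$, with $\sigma_0,\sigma_1$ evaluated at $(x,\zeta_*)$, we get
\[
J(\xi-\lambda\zeta_*,x,\zeta_*)=D(x,\zeta_*,\xi+b)\log\frac{\sigma_1-\xi-b}{\sigma_0-\xi-b}+\text{a function holomorphic for }|\xi+b-z_0|<\delta .
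\]
Choose $\Lambda_2$ so that, for $m=m_0$, the point $\xi+b$ stays in the disc of radius $\delta$ about $z_0$ and winds once around $\sigma_1$ and not around $\sigma_0$. After shrinking $\cU$, the same holds for all $m\in\cU$. This gives \eqref{eqVar} with
\[
E=(2\pi\I)^2\,\frac{\varrho(x,\zeta_*,\xi+b)}{\pa_\zeta\sigma_0(x,\zeta_*)}.
\]
None of the choices depends on $g$, and $\delta$ and $\varepsilon$ are arbitrarily small. Lemma~\ref{lemVar} is proved.\qed

\section{The Darboux--Halphen system}\label{secHal}

The system
\begin{equation}\label{eqDH}
\frac{\dd w_i}{\dd\tau}=H_i(w):=w_iw_j+w_iw_k-w_jw_k
\end{equation}
is equivalent to $(w_i+w_j)'=2w_iw_j$ for $i\neq j$. We use two classical facts \cite{Hal,HM}. First, in terms of the Jacobi theta constants, which do not vanish on $\HH$,
\[
\omega=(\omega_1,\omega_2,\omega_3)=2\Big(\frac{\theta_2'}{\theta_2},\frac{\theta_3'}{\theta_3},\frac{\theta_4'}{\theta_4}\Big)
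\]
is a solution on $\HH$. Second, if $w$ is a solution and $T=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)\in SL_2(\C)$, then so is
\begin{equation}\label{eqMob}
w^T_i(\tau)=\frac{w_i(T\tau)}{(a_3\tau+a_4)^2}-\frac{a_3}{a_3\tau+a_4},\qquad T\tau=\frac{a_1\tau+a_2}{a_3\tau+a_4}.
\end{equation}

By Fabry's gap theorem, the real axis is a natural boundary of $\theta_3(\tau)=\sum_{N\in\mathbb Z}\ee^{\I\pi N^2\tau}$. It follows that
\begin{equation}\label{eqNB}
\omega_2\text{ does not extend meromorphically across any real point.}
\end{equation}
Indeed, such an extension would be holomorphic at some real point, and $\theta_3=\exp\frac12\int\omega_2$ would extend there.

\begin{proof}[Proof of Lemma~\ref{lemHal}]
As $\operatorname{Im}\tau\to\infty$, we have $\omega_1\to\I\pi/2$, $\omega_2\sim4\pi\I\,\ee^{\I\pi\tau}$ and $\omega_3\sim-4\pi\I\,\ee^{\I\pi\tau}$. So there is $\tau_0\in\HH$ such that $w^0=\omega(\tau_0)$ has distinct components. Let $\tilde\omega(\tau)=\omega(\tau_0+\tau)$ and $x_0=(1,w^0)$.

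Consider the map $T\mapsto\tilde\omega^T(0)$ near the identity of $SL_2(\C)$. The upper triangular, diagonal and lower triangular one-parameter subgroups show that the image of its differential contains $H(w^0)$, $w^0$ and $(1,1,1)$. In terms of the elementary symmetric functions $\mathsf e_1,\mathsf e_2$ of $w$, we have $H_i=-\mathsf e_2+2\mathsf e_1w_i-2w_i^2$. These three vectors are therefore independent, by the Vandermonde determinant. Hence for $p=(z_p,w_p)$ near $x_0$ there is a matrix $T_p$, holomorphic in $p$ and equal to the identity at $x_0$, with $\tilde\omega^{T_p}(0)=w_p$.

The trajectory of $X$ through $p$ is $z=z_p/(1-z_p\tau)$, $w=\tilde\omega^{T_p}(\tau)$. On it, $z=\sigma$ corresponds to $\tau=1/z_p-1/\sigma$. Put
\[
\mu_p(\sigma)=\tau_0+T_p\big(1/z_p-1/\sigma\big).
\]
By \eqref{eqMob}, $w_2(\gamma_p(\sigma))=R_1\,\omega_2(\mu_p(\sigma))+R_2$, where $R_1\not\equiv0$ and $R_2$ are rational in $\sigma$ with coefficients holomorphic in $p$. The lemma now follows from \eqref{eqNB}.
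\end{proof}

\section{Graph star products}\label{secGraph}

We recall the notation of \eqref{eqK}. A graph $\Gamma\in G_N$ has $N$ internal vertices and two external ones. Each internal vertex emits an ordered pair of edges with distinct end-points. To compute $B_{\Gamma,\pi}(f,g)$, one labels the edges by coordinates in all possible ways. One places at each internal vertex the component of $\pi$ given by its two outgoing labels, and places $f$ and $g$ at the external vertices. Each edge differentiates the function at its end-point. One then multiplies and sums over the labellings.

\begin{lemma}\label{lemMean}
Every graph star product for $\pi=\pa_y\wedge X$ is natural and homogeneous. Its map $s$ is the convergent solution of
\begin{equation}\label{eqMean}
\int_0^1\phi^{\theta u}\big(s(x,u)\big)\,\dd\theta=x,
\end{equation}
where $\phi$ is the flow of $X$.
\end{lemma}

In other words, $s(x,u)$ is the starting point of the trajectory of duration $u$ whose mean value is $x$. For Kontsevich's weights this is contained in \cite{CD}.

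\begin{proof}
In a non-zero term, each internal vertex emits one edge labelled $y$ and one edge labelled by some $x_i$. As $X$ does not depend on $y$, the $y$-edges end at external vertices. Each external vertex receives at most $N$ edges. So all terms have the form \eqref{eqTerms}, with $j=0$. The construction of $s$ in Lemma~\ref{lemST} and formula \eqref{eqYH} do not involve $z$, and apply near any point.

Since $1$ is the unit, the graphs with no edge to the first external vertex have total contribution zero. When the first argument is a coordinate, it thus suffices to consider graphs with exactly one such edge; let $o$ be its origin. Let $\mathcal T_N$ be the set of those graphs for which, moreover, every internal vertex has an edge to the second external vertex.

In $x_i\star e_u$, all the $y$-edges end at the second external vertex, so only the graphs in $\mathcal T_N$ contribute. This gives
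\[
s_i(x,u)-x_i=\sum_{N\ge1}u^N\sum_{\Gamma\in\mathcal T_N}c_\Gamma Y_\Gamma^i(x)
\]
for certain polynomials $Y^i_\Gamma$.

Now let $g\in\cO$ and consider $y\star(ge_u)$. The edge from $o$ to the first external vertex is labelled $y$. Every other internal vertex sends its $y$-edge to the second external vertex, and so must send its other edge to an internal vertex. If the second edge of $o$ also ends at an internal vertex, then $g$ is not differentiated. Otherwise $\Gamma\in\mathcal T_N$, and the labellings are those of the previous computation with the two labels at $o$ exchanged. The contribution is then $-tu^{N-1}c_\Gamma\sum_iY_\Gamma^i(\pa_ig)e_u$. Hence, for some $n_0\in\cO[[u]]$,
\begin{equation}\label{eqYleft}
y\star(ge_u)=\Big(yg-\frac tu\,(s-x)\cdot\pa_xg+t\,n_0\,g\Big)e_u .
\end{equation}

By \eqref{eqYH} and associativity, $y\star(x_i\star e_u)-x_i\star(y\star e_u)=t\,(Xx_i)\star e_u$. We compute the first term by \eqref{eqYleft} with $g=s_i$. For the second, we use $y\star e_u=(t\pa_u+tn_0)e_u$ and \eqref{eqST}. The terms containing $y$ or $n_0$ cancel, and there remains
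\[
u\,\pa_us+\big((s-x)\cdot\pa_x\big)s=-u\,X(s).
\]
Let $M(\cdot,u)=\sum M_Nu^N$ be the formal inverse of $s(\cdot,u)$. Evaluating at $x=M(p,u)$ and multiplying by the Jacobian matrix of $M$, we obtain $M+u\,\pa_uM=p+u\,XM$. So $M_0=p$ and $(N+1)M_N=XM_{N-1}$, which means that $M(p,u)=\int_0^1\phi^{\theta u}(p)\,\dd\theta$. Convergence of $s$ follows from the implicit function theorem.
\end{proof}

Let $\ell$ be one of the coordinates $x_i$, and write $\ell(s(x,u))=\sum\ell_N(x)u^N$. By \eqref{eqST}, for any $f=\sum f_Ny^N$,
\begin{equation}\label{eqHad}
\beta(\ell\star f)(\xi,x,0)=\sum_{N\ge0}f_N\,\ell_N(x)\,\xi^N .
\end{equation}

\section{Conclusion of the proofs for graph star products}\label{secConcl}

\parage
We look for trajectories whose mean value does not depend on their duration. The idea is to run a given solution forwards and then backwards, and to use only coordinates that are constant, odd in time, or explicit time derivatives.

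\begin{lemma}\label{lemEmb}
Let $R$ be a vector field of degree at most $2$ on $\C^\nu$, and let $U(\sigma)$ be a germ of solution of $U'=R(U)$. Put $n=2+\nu+\binom{\nu+2}2+\binom{\nu+3}3$. There are a homogeneous quadratic vector field $X$ on $\C^n$, a coordinate $\ell$ and a point $\bar x$ such that the solution of \eqref{eqMean} satisfies
\begin{equation}\label{eqAbel}
\ell\big(s(\bar x,\xi)\big)=\xi\int_0^1U_1\big(\xi^2(1-\theta^2)\big)\,\dd\theta .
\end{equation}
\end{lemma}

\begin{proof}
On the polynomials in $\tau$, $q=(q_1,\dots,q_\nu)$ and $\ell$, consider the derivation
\[
D=\pa_\tau-2\tau R(q)\cdot\pa_q-q_1\pa_\ell ,
\]
and put $E_i=D(\tau q_i)=q_i-2\tau^2R_i$. Let $P_j$ be the space of polynomials in $q$ of degree at most $j$. Let $L_1,\dots,L_n$ be the list formed by $1$, $\ell$, the $E_i$, and the monomials in $\tau P_2$ and in $\tau^3P_3$. Denote by $\cL$ their span, and by $\cQ$ the span of the products $L_iL_j$.

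We claim that $D\cL\subset\cQ$. The space $\cQ$ contains $\cL$, $\tau^2P_4$ and $\tau^4P_5$. It contains $P_2$, because
\[
q_i=E_i+2\tau^2R_i,\qquad q_iq_j=E_iE_j+2\tau^2(q_iR_j+q_jR_i)-4\tau^4R_iR_j .
\]
The claim follows from
\[
D\ell=-q_1,\quad DE_i=-6\tau R_i+4\tau^3R\cdot\pa_qR_i,\quad
D(\tau P_2)\subset P_2+\tau^2P_3,\quad D(\tau^3P_3)\subset\tau^2P_3+\tau^4P_4 .
\]
Choose quadratic forms $Q_j$ with $DL_j=Q_j(L_1,\dots,L_n)$, and put $X=2\sum Q_j(x)\pa_{x_j}$. We keep the name $\ell$ for the coordinate corresponding to $\ell$.

For small $\xi$, the functions $q(\tau)=U(\xi^2-\tau^2)$ and $\ell(\tau)=-\int_0^\tau q_1$ define an integral curve of $D$. Its image $x^\xi(\tau)$ under $(L_1,\dots,L_n)$ is an integral curve of $X/2$. Thus, as $\theta$ runs over $[0,1]$, the point $\phi^{\theta\xi}(x^\xi(-\xi))$ is $x^\xi(\tau)$ with $\tau$ running over $[-\xi,\xi]$.

We compute the mean value of $x^\xi$ on this segment. The coordinate $1$ has mean $1$. The coordinate $\ell$ and the monomials are odd in $\tau$, and have mean $0$. The mean of $E_i=\frac{\dd}{\dd\tau}(\tau q_i)$ is $\frac12(q_i(\xi)+q_i(-\xi))=U_i(0)$. So the mean value is a point $\bar x$ that does not depend on $\xi$.

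By uniqueness in the implicit function theorem, $s(\bar x,\xi)=x^\xi(-\xi)$. The $\ell$-coordinate of this point is \eqref{eqAbel}.
\end{proof}

\parage
In both proofs below we take $\pi=\pa_y\wedge X$ with $X$ from Lemma~\ref{lemEmb}, and $m=(\bar x,0)$. Write $U_1=\sum U_{1,N}\sigma^N$. The right-hand side of \eqref{eqAbel} is $\xi\,\mathcal A(\xi^2)$, where
\[
\mathcal A(\sigma)=\int_0^1U_1\big(\sigma(1-\theta^2)\big)\dd\theta=\sum_{N\ge0}\frac{(2N)!!}{(2N+1)!!}\,U_{1,N}\,\sigma^N .
\]

\begin{proof}[Proof of Theorem~\ref{thmUniv}]
If $R$ has degree $j>2$, take all the monomials of degree at most $j$ in $U$ as unknowns. Their derivatives have degree less than $2j$, so they satisfy a system of degree at most $2$. This reduction is classical; see for instance \cite{BP}. We may therefore apply Lemma~\ref{lemEmb}. The coefficient of $y^{2N+1}$ in $y(1-y^2)^{-3/2}$ is $(2N+1)!!/(2N)!!$, so \eqref{eqHad} gives $\xi U_1(\xi^2)$.
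\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCircle}]
Take for $R$ the system \eqref{eqDH}, so that $\nu=3$ and $n+1=36$. Take $U=\omega^T$ with $T\sigma=\I(1+\sigma)/(1-\sigma)$, and renumber the components so that $U_1=\omega_2^T$. By \eqref{eqMob} and \eqref{eqNB}, $U_1$ is holomorphic in the unit disc and has the unit circle as natural boundary. By \eqref{eqHad},
\[
\beta\big(\ell\star(1-y)^{-1}\big)(\xi,m)=\xi\,\mathcal A(\xi^2),
\]
which is holomorphic in the unit disc.

Suppose that this function extends across a point $\xi_1$ of the unit circle. Then $\mathcal A$ extends to the union of the unit disc and a small disc centred at $\xi_1^2$. This union is star-shaped with respect to $0$. Comparing Taylor coefficients, we have
\[
U_1(\sigma)=\Big(1+2\sigma\frac{\dd}{\dd\sigma}\Big)\,\frac2\pi\int_0^{\pi/2}\mathcal A(\sigma\sin^2\theta)\,\dd\theta .
\]
So $U_1$ extends to the same union, which is a contradiction.
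\end{proof}

\begin{thebibliography}{BFFLS}

\bibitem[BFFLS]{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz, D.~Sternheimer, Deformation theory and quantization I, II, \emph{Ann. Physics} 111 (1978), 61--151.

\bibitem[BP]{BP} A.~Bychkov, G.~Pogudin, Optimal monomial quadratization for ODE systems, arXiv:2103.08013.

\bibitem[CD]{CD} A.~Cabrera, B.~Dherin, Formal symplectic realizations, \emph{Int. Math. Res. Not.} (2016); arXiv:1212.5999.

\bibitem[CDF]{CDF} A.~S.~Cattaneo, B.~Dherin, G.~Felder, Formal symplectic groupoid, \emph{Comm. Math. Phys.} 253 (2005), 645--674.

\bibitem[CNP]{CNP} B.~Candelpergher, J.-C.~Nosmas, F.~Pham, \emph{Approche de la r\'esurgence}, Hermann, Paris, 1993.

\bibitem[DES]{DES} M.~Dippell, C.~Esposito, J.~Schnitzer, Classification and reduction of homogeneous star products, arXiv:2507.02820.

\bibitem[Eca]{Eca} J.~\'Ecalle, \emph{Les fonctions r\'esurgentes} I--III, Publ. Math. d'Orsay, 1981, 1985.

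\bibitem[GGS]{GGS} M.~Garay, A.~de Goursac, D.~van Straten, Resurgent deformation quantisation, \emph{Ann. Physics} 342 (2014), 83--102.

\bibitem[GR]{GR} S.~Gutt, J.~Rawnsley, Natural star products on symplectic manifolds and quantum moment maps, \emph{Lett. Math. Phys.} 66 (2003), 123--139.

\bibitem[Hal]{Hal} G.-H.~Halphen, Sur un syst\`eme d'\'equations diff\'erentielles, \emph{C. R. Acad. Sci. Paris} 92 (1881), 1101--1103.

\bibitem[HM]{HM} J.~Harnad, J.~McKay, Modular solutions to equations of generalized Halphen type, \emph{Proc. R. Soc. Lond. A} 456 (2000), 261--294.

\bibitem[Kb]{Kb} A.~V.~Karabegov, Formal symplectic groupoid of a deformation quantization, \emph{Comm. Math. Phys.} 258 (2005), 223--256.

\bibitem[Ks]{Ks} M.~V.~Karasev, Analogues of the objects of Lie group theory for nonlinear Poisson brackets, \emph{Math. USSR-Izv.} 28 (1987), 497--527.

\bibitem[K03]{K03} M.~Kontsevich, Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} 66 (2003), 157--216.

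\bibitem[LSS]{LSS} Y.~Li, D.~Sauzin, S.~Sun, On the Moyal star product of resurgent series, \emph{Ann. Inst. Fourier} 73 (2023), 1987--2027; arXiv:2012.15224.

\bibitem[NW]{NW} N.~Neumaier, S.~Waldmann, Deformation quantization of Poisson structures associated to Lie algebroids, \emph{SIGMA} 5 (2009), 074.

\bibitem[Wal]{Wal} S.~Waldmann, Convergence of star products: from examples to a general framework, arXiv:1901.11327.

\end{thebibliography}

\end{document}
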